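# The wall singularity of the Boltzmann equation: all cutoff potentials, nonlinear solutions, and the complete expansion for hard spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hsia proved that moments of stationary solutions of the linearized Boltzmann equation with a cutoff hard potential satisfy $\sigma'(x)=c\ln(1/x)+O(1)$ at a planar wall. We prove a sharper formula for all cutoff potentials $-3<\gamma\le1$, for both the linearized and the nonlinear equation, with no smallness assumption. For hard spheres with smooth incoming data we determine the singularity to all orders: every moment is a $C^\infty$ function of $x$ and $x\ln x$. In the linearized case we compute the coefficient of every $(x\ln x)^n$ and show that all these terms occur in plane Couette flow.

## 1. Results

### Setting

Write $v=(t,y)\in\mathbb R\times\mathbb R^2$, where $t$ is the velocity component normal to the wall, and let $0<x<l\le\infty$. Put $V=v_*-v$, $v'=v+(V\cdot\omega)\omega$, $v_*'=v_*-(V\cdot\omega)\omega$ and $\cos\theta=V\cdot\omega/|V|$. The kernel $B=B(|V|,|\cos\theta|)$ is any Borel function with
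$$0\le B\le C|V|^\gamma|\cos\theta|,\qquad \int_{S^2}B\,d\omega\ge c|V|^\gamma,\qquad -3<\gamma\le1 .$$
Let $M=\pi^{-3/2}e^{-|v|^2}$ and
$$Q^+(G,H)=\iint B\,G(v')H(v_*')\,d\omega\,dv_*,\qquad \nu[G]=\iint B\,G(v_*)\,d\omega\,dv_* .$$
We study
$$t\,\partial_xF=J:=S-\nu F \tag{1}$$
in two cases.

* **(N), nonlinear:** $S=Q^+(F,F)$ and $\nu=\nu[F]$, with $F\ge0$ and $F\not\equiv0$.
* **(L), linearized:** $S=KF:=Q^+(F,M)+Q^+(M,F)-M\nu[F]$ and $\nu=\nu[M]$. The unknown of [1] is $f=M^{-1/2}F$.

We write $g\preceq h$ if $|g|\le C_N\langle v\rangle^{-N}h$ for every $N$. Bounds in velocity are understood almost everywhere. A *solution* is a function $F\preceq1$ that is absolutely continuous in $x$ and satisfies (1) for almost every $v$. The slab solutions of [9] are examples in case (N).

For a polynomial $\phi(v)$ and a function $p(y)$, set
$$\sigma(x)=\int\phi F\,dv,\qquad \langle\phi,p\rangle=\int_{\mathbb R^2}\phi(0,y)p(y)\,dy .$$

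### Previous results

Chen and Hsia [1] proved
$$\sigma'(x)=c\ln(1/x)+O(1) \tag{2}$$
in case (L), for product kernels with $0<\gamma\le1$. They assumed bounded incoming data for $f$, with $\nabla f(0,\cdot)\in L^p(\{t>0\})$ for some $p>1$. The hard-sphere case is due to Chen [2], and Huang [3] extended the result to $-3/2<\gamma<0$. Formula (2) does not assert that $c\neq0$. The singularity was shown to occur for thermal transpiration at large Knudsen number in [4]; see also [5].

For the nonlinear equation there are regularity estimates, such as weighted $C^1$ bounds for a boundary layer [6] and Hölder bounds for $-3<\gamma<0$ in convex domains [7]. An expansion in powers of $x$ and $x\ln x$ was obtained by Jiang and Luo [8] for the scalar integral equation of linearized BGK Couette flow. I know of no earlier proof of (2) in case (N) or for $\gamma\le-3/2$, and of no expansion to all orders for a Boltzmann collision operator.

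### New results

Let $\alpha=0$ if $\gamma>-2$. Otherwise fix any $\alpha\in(-\gamma-2,1)$. Let $S^0(y)$ and $\nu^0(y)$ be the traces of $S(0,\cdot)$ and $\nu(0,\cdot)$ on $t=0$, which exist by Lemma 2.

**Theorem 1.** *Let $F$ be any solution of (N) or (L), with $-3<\gamma\le1$. The following hold as $x\downarrow0$.*

*(a) With both integrals absolutely convergent,*
$$\sigma'(x)=\int_{t>0}\phi\, e^{-\nu(0,v)x/t}J(0,v)\frac{dv}{t}+\int_{t<0}\phi\, J(0,v)\frac{dv}{t}+O(x^{1-\alpha}\ln^2x).$$

*(b) With no regularity assumption on the incoming data,*
$$\sigma'(x)=\int_x^1\big\langle\phi,\;S^0-\nu^0F(0,t,\cdot)\big\rangle\frac{dt}{t}+O(1).$$

*(c) Suppose that for some $F^+(y)$ and all $N$,*
$$\int_0^1\big\|\langle y\rangle^N\big(F(0,t,\cdot)-F^+\big)\big\|_{L^1}\frac{dt}t<\infty .$$
*Put $J_1=S^0-\nu^0F^+$. Then there is a constant $c_\phi$ such that*
$$\sigma'(x)=\langle\phi,J_1\rangle\ln(1/x)+c_\phi+o(1).$$

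The hypothesis of [1] gives $\|f(0,t,\cdot)-f(0,0^+,\cdot)\|_{L^p}\le Ct^{1-1/p}$, which implies the condition in (c). The solutions of [1] belong to our class by the remark after Lemma 1. So (c) contains and sharpens the main theorem of [1], while (b) gives a necessary and sufficient condition for (2).

For hard spheres, $B=\lambda|V\cdot\omega|$, define operators on functions of $y$ by
$$\Gamma[p,G](y)=4\lambda\int_{\mathbb R}\iint_{\mathbb R^2\times\mathbb R^2}\delta(z\cdot z')\,p(y+z)\,G(s,y+z')\,dz\,dz'\,ds,$$
$$\Lambda p(y)=2\pi\lambda\int|y-y'|\,p(y')\,dy',\qquad K_0p=\Gamma[p,M]-M(0,\cdot)\Lambda p .$$
The kernel of $K_0$ is the kernel of $K$ restricted to the plane $t=0$.

**Theorem 2.** *Let $F$ be any solution of (N) or (L) for hard spheres. Suppose that $F(0,\cdot)|_{t>0}$ and, if $l<\infty$, $F(l,\cdot)|_{t<0}$ are restrictions of Schwartz functions, as they are under diffuse reflection. Then there is $\Phi\in C^\infty(\mathbb R^2)$ such that, for small $x$,*
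$$\sigma(x)=\Phi\big(x,\;x\ln(1/x)\big).$$
*In particular,*
$$\sigma(x)\sim\sum_{0\le k\le n}c_{nk}\,x^n\ln^k(1/x),$$
*and this expansion can be differentiated any number of times. For $n\ge1$ we have $c_{nn}=\langle\phi,J_n\rangle$, where $J_n$ is independent of $\phi$, $J_1$ is as above, and*
$$\text{(L):}\quad J_n=\frac{K_0^{\,n-1}J_1}{(n!)^2},\qquad\qquad \text{(N):}\quad J_2=\frac14\Big(\Gamma[J_1,F(0,\cdot)]-\Big(2F^+-\frac{S^0}{\nu^0}\Big)\Lambda J_1\Big).$$

**Theorem 3.** *Consider linearized hard-sphere Couette flow: $F(0,v)=0$ for $t>0$ and $F(l,v)=y_1M$ for $t<0$. For every $l>0$ outside a set with no accumulation point in $[0,\infty)$, there is a solution, odd in $y_1$, with the following properties.*

* *The flow velocity ($\phi=y_1$) has $c_{11}\ne0$.*
* *For every $n\ge1$, some moment has $c_{nn}\neq0$.*

Thus the range $k\le n$ in Theorem 2 is optimal at every order.

Rescaling $x$ multiplies $B$ by a constant and does not affect Theorems 1 and 2. In Sections 2–6 we therefore assume $l>2$.

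## 2. Proof of Theorem 1

Carleman's representation is
$$Q^+(G,H)(v)=\iint_{\mathbb R^3\times\mathbb R^3}\beta(|z|,|z'|)\,\delta(z\cdot z')\,G(v+z)H(v+z')\,dz\,dz', \tag{3}$$
where $\beta=2B/|z|\le C(|z|^2+|z'|^2)^{(\gamma-1)/2}$. Fix $\kappa\in(\max(1,-\gamma),2)$ if $\gamma>-2$, and put $\kappa=2+\alpha$ otherwise.

**Lemma 1.** *If $H\preceq1$, then for every $N\ge0$,*
$$\langle v\rangle^{N}\big(|Q^+(G,H)|+|Q^+(H,G)|\big)+\frac{|\nu[G]|}{\langle v\rangle}\le C_N\int(1+|v-u|^{-\kappa})\langle u\rangle^{N+1}|G(u)|\,du .$$
*If $G\preceq g(t)$, the right side is at most $C_N\int(1+|t-s|^{-\alpha})g(s)\langle s\rangle^{-2}ds$.*

*Proof.* Energy conservation gives $\langle v\rangle\le\langle v+z\rangle\langle v+z'\rangle$ in (3). Also
$$|z|^{-1}\int_{z'\perp z}(|z|^2+|z'|^2)^{(\gamma-1)/2}\langle v+z'\rangle^{-3}dz'\le C(1+|z|^{-\kappa}),$$
as one sees by separating $|z'|\le1$ from $|z'|>1$. Since the bound on $\beta$ is symmetric, this handles both gain terms. The bound on $\nu[G]$ is immediate. The last assertion follows by integrating over the tangential components of $u$. ∎

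*Remark.* In case (L) with $l<\infty$, it suffices to assume that the incoming data are $\preceq1$ and that $\langle v\rangle^NF\in L^1_{x,v}$ for all $N$. To see this, work in $L^q_xL^p_v$ with all polynomial weights. By Lemma 1 and Young's inequality, $K$ lowers $1/p$ by a fixed amount $2\vartheta>0$, until it reaches $0$. The Duhamel kernel $|t|^{-1}e^{-\nu|x-x'|/|t|}$ is at most $C\langle v\rangle^3|t|^{-\vartheta/2}|x-x'|^{\vartheta/2-1}$. It therefore raises $1/p$ by at most $\vartheta$ and lowers $1/q$ by $\vartheta/4$, until that reaches $0$. Finitely many iterations give $S\preceq1$, hence $F\preceq1$.

For every solution,
$$S\preceq1,\qquad c\langle v\rangle^\gamma\le\nu\le C\langle v\rangle. \tag{4}$$
Only the lower bound in case (N) needs comment. The momentum flux $\int t^2F\,dv$ is positive and independent of $x$. Since $F\preceq1$, a fixed ball carries a mass bounded below uniformly in $x$. At least half of this mass lies outside any ball of sufficiently small fixed radius, which gives the bound.

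**Lemma 2.** *There are $S^0,\nu^0$ obeying (4) with the following property. For each $N$ there is $\delta>0$ such that, for almost every $|t|\le1$,*
$$\int\Big(\langle y\rangle^N|S(0,t,y)-S^0(y)|+\langle y\rangle^{-4}|\nu(0,t,y)-\nu^0(y)|\Big)dy\le C|t|^\delta .$$

*Proof.* Let $G,H\preceq1$. For real orthonormal spherical harmonics $Y_{jm}$, put $G_{jm}(v,r)=\int G(v+r\omega)Y_{jm}(\omega)\,d\omega$. By (3) and the Funk–Hecke formula,
$$Q^+(G,H)(v)=2\pi\iint rr'\beta(r,r')\sum_{j,m}P_j(0)\,G_{jm}(v,r)H_{jm}(v,r')\,dr\,dr' .$$
The Legendre polynomials satisfy $|P_j(0)|\le C(1+j)^{-1/2}$, and $rr'\beta\le C(rr')^{(\gamma+1)/2}$. For $|v|\le R$ with $R\ge1$, the functions $G(v+r\omega)$ and $H(v+r\omega)$ are $O(R^5\langle r\rangle^{-5})$. By Parseval's identity, restricting to $j\le L$ and $L^{-1}\le r,r'\le L$ causes an error $O(R^{10}L^{-\delta_0})$ for some $\delta_0>0$.

In the remaining range, $G\mapsto G_{jm}(\cdot,r)$ is a Fourier multiplier of size at most $CL^C(1+r|\eta|)^{-1}$. Hence the truncated expression has $H^1(\mathbb R^3)$ norm at most $CL^C$. It is therefore $\frac12$-Hölder in $t$ with values in $L^2_y$, with constant $CL^C$. The same argument applies to $\nu[G]$, where only $j=0$ occurs.

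To compare two values $t,t'$, take $L$ to be a small negative power of $|t-t'|$ and $R$ a small power of $L$. Use (4) for $|v|>R$. This gives Hölder continuity in the stated norms, and $S^0,\nu^0$ are the limits at $t=0$. ∎

**Proof of (a).** Put $\varpi(h)=h\ln(e+1/h)$. This function increases, and $\varpi(h)/h$ decreases.

By (1) and (4), $F(x)-F(x')\preceq\min(1,h/|t|)$, where $h=|x-x'|$. Splitting the integral at $|s-t|=|t|/2$ gives
$$\int(1+|t-s|^{-\alpha})\min(1,h/|s|)\langle s\rangle^{-2}ds\le C(1+|t|^{-\alpha})\varpi(h).$$
Lemma 1 now yields
$$S(x)-S(x')\preceq|t|^{-\alpha}\varpi(h),\qquad|\nu(x)-\nu(x')|\le C\langle v\rangle^2|t|^{-\alpha}\varpi(h). \tag{5}$$

We adapt the rearrangement used in [1]. Fix $x\le1$ and set
$$D(x')=S(x)-\nu(x)F(x'),\qquad E(x')=J(x')-D(x').$$
Then $t\,\partial_{x'}D=-\nu(x)(D+E)$, and (5) gives $E(x')\preceq|t|^{-\alpha}\varpi(|x-x'|)$. Let $x_*=0$ for $t>0$ and $x_*=2$ for $t<0$. Integrating over the interval $I$ between $x_*$ and $x$ gives
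$$J(x)=e^{-\nu(x)|x-x_*|/|t|}D(x_*)-\int_I\frac{\nu(x)}{|t|}e^{-\nu(x)|x-x'|/|t|}E(x')\,dx' . \tag{6}$$
Since $\varpi(rh)\le(1+r)\varpi(h)$, the integral is $\preceq|t|^{-\alpha}\varpi(\min(|I|,|t|))$.

Let $t>0$. By (4) and (5), the first term in (6) differs from $e^{-\nu(0)x/t}J(0)$ by an amount $\preceq t^{-\alpha}\varpi(x)(1+x/t)^{-1}$. Hence
$$J(x)-e^{-\nu(0)x/t}J(0)\preceq t^{-\alpha}\varpi(\min(x,t)). \tag{7}$$

Let $t<0$. Then (6) gives $J(x)\preceq|t|^{-\alpha}\varpi(|t|)$ for $0\le x\le1$. Integrating (1), we get $F(x)-F(0)\preceq|t|^{-\alpha}\varpi(x)$ when $x\le|t|$. Together with (5), these two bounds give
$$J(x)-J(0)\preceq|t|^{-\alpha}\varpi(\min(x,|t|)). \tag{8}$$

These estimates justify the formula $\sigma'=\int\phi J\,dv/t$ and the absolute convergence. Dividing (7) and (8) by $|t|$ and integrating proves (a).

**Proof of (b).** We have $|e^{-\nu x/t}-1_{t>x}|\le(\nu+\nu^{-1})\min(x/t,t/x)$. So the exponential in (a) may be replaced by $1_{x<t<1}$ at a cost $O(1)$. By Lemma 2, replacing $\phi,S,\nu$ by their traces on $t=0$ also costs $O(1)$.

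**Proof of (c).** In the first integral in (a), replace $\phi J(0,v)$ by $1_{t<1}\phi(0,y)J_1(y)$. The difference is integrable against $dv/t$, by Lemma 2 and the hypothesis. Dominated convergence shows that the integral changes by a constant plus $o(1)$.

Next replace $\nu(0,v)$ by $\nu^0$. The exponentials differ by at most $C\langle y\rangle^3|\nu(0,v)-\nu^0|$, so this costs $o(1)$, again by dominated convergence. Finally,
$$\int_0^1e^{-\nu^0x/t}\frac{dt}t=\ln\frac1x-\ln\nu^0-\gamma_{\rm Euler}+O(\nu^0x).\qquad∎$$

## 3. Regularity and structure for hard spheres

In Sections 3–6 we assume the hypotheses of Theorem 2. Then $\nu\ge c>0$. Write $\mathcal S=\mathcal S(\mathbb R^2_y)$.

**Lemma 3.** *All $y$-derivatives of $F$ and of $t\partial_xF$ are $\preceq1$.*

*Proof.* Suppose $\sup_{x,t}\|F\|_{H^s_y}<\infty$, which is true for $s=0$. Let $s'=\max(0,s-\frac14)$. We prove the same bound with $s'+\frac12$ in place of $s$.

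For $G,H\in\{F(x,\cdot),M\}$, put $P_w(u)=G(u+w/2)H(u-w/2)$. Since $H^s\cap L^\infty$ is an algebra, $P_w$ is bounded in $L^\infty_tH^s_y$. It also decreases rapidly in $(u,w)$. Interpolation on unit squares shows that $\|P_w\|_{L^2_tH^{s'}_y}$ decreases rapidly in $w$.

We use the Fourier approach to the smoothing of $Q^+$ from [10]. For hard spheres the outgoing relative velocity is uniformly distributed on a sphere, which gives
$$\widehat{Q^+(G,H)}(\eta)=4\pi\lambda\int\frac{\sin(|w||\eta|/2)}{|\eta|}\,\widehat{P_w}(\eta)\,dw .$$
By Minkowski's inequality, $\langle D_y\rangle^{s'}Q^+(G,H)$ is bounded in $H^1(\mathbb R^3)\subset L^\infty_tH^{1/2}_y$.

The $y$-derivatives of $\nu[G]=2\pi\lambda|\cdot|*G$ of orders $1,\dots,\lfloor s'\rfloor+2$ are bounded. Indeed, put one or two derivatives on $|\cdot|$, obtaining a kernel in $L^\infty+L^2$, and put the rest on $G$, obtaining a function in $L^1\cap L^2$.

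It follows that $S$ is bounded in $L^\infty_{x,t}H_y^{s'+1/2}$. It also follows that $\exp(-|t^{-1}\int_{x'}^x\nu|)$ multiplies $H_y^{s'+1/2}$ with norm at most $Ce^{-c|x-x'|/|t|}$. Duhamel's formula gives the claimed bound for $F$.

Thus all $H^s_y$ norms are bounded, and interpolation with $F\preceq1$ gives the assertion for $F$. The assertion for $t\partial_xF$ follows from (1), Lemma 1 and the Leibniz rule. ∎

**Lemma 4.** *For every $j$, $\partial_x^jF\preceq x^{-j}$ on $0<x\le1$.*

*Proof.* Fix $x_0\le1$ and put $Z=x/x_0$ and $\mu=t/x_0$, so that $\mu\,\partial_ZF=S-\nu F$. Suppose that $\|F(\cdot,v)\|_{C^s(I)}\preceq1$ for all compact intervals $I\subset(0,2)$ of the variable $Z$, uniformly in $x_0$. This holds for $s=0$. Take a noninteger $s_1\in(s,s+\frac12]$.

The inequality $\|gh\|_{C^s}\le C(\|g\|_{C^s}\|h\|_{C^0}+\|g\|_{C^0}\|h\|_{C^s})$ and Lemma 1 give $\|S-\nu F\|_{C^s}\preceq1$. Hence $\|F\|_{C^{s+1}}\preceq1+|\mu|^{-1}$. By interpolation, $\|F\|_{C^{s_1}}\preceq1+|\mu|^{-1/2}\le 1+|t|^{-1/2}$. The same product inequality and Lemma 1 now give
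$$\|S\|_{C^{s_1}}\preceq1,\qquad\|\nu\|_{C^{s_1}}\le C\langle v\rangle .$$

For $\pm t>0$ and a small fixed $d>0$,
$$F(Z)=e_d(Z)F(Z\mp d)+\int_0^d e_r(Z)S(Z\mp r)\frac{dr}{|\mu|},\qquad e_r(Z)=\exp\Big(-\int_0^r\nu(Z\mp r')\frac{dr'}{|\mu|}\Big).$$
Here $\|e_r\|_{C^{s_1}}\le C\langle v\rangle^{s_1+1}e^{-cr/|\mu|}$. The exponential absorbs the factor $|\mu|^{-1/2}$ in the first term, so $\|F\|_{C^{s_1}(I)}\preceq1$. Iteration proves the lemma. ∎

The next lemma says that, after integration in the tangential variables, the collision kernel is piecewise smooth in the normal variables.

Fix an integer $b\ge1$. Let $W$ be the Fréchet space of continuous, rapidly decreasing maps $\mathbb R_s\to\mathcal S$. Let $\mathcal D=(1-\partial_s^2)^{b+1}W$, a space of distributions with the topology transported from $W$. The family $p\mapsto\delta_s\otimes p$ of maps $\mathcal S\to\mathcal D$ is $C^b$ in $s$, with polynomial growth in each seminorm. For a rapidly decreasing $\mathcal S$-valued function $G$, put
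$$U_\pm^G(t)=\int_{\pm(s-t)>0}\delta_s\otimes G(s,\cdot)\,ds\in\mathcal D .$$
Let $\mathcal O$ be the Fréchet space of smooth functions of $y$ all of whose derivatives are $O(\langle y\rangle^{N_0})$, where $N_0=N_0(b)$ is large.

**Lemma 5.** *There are continuous bilinear maps $\mathcal K_\pm:\mathcal D\times\mathcal D\to\mathcal S(\mathbb R^3)$ and $C^b$ families $\mathcal N_\pm(t):\mathcal D\to\mathcal O$, with $\langle t\rangle^{-N_0}\mathcal N_\pm(t)$ equicontinuous, such that*
$$Q^+(G,H)(t,\cdot)=\sum_{i,j=\pm}\mathcal K_{ij}[U_i^G(t),U_j^H(t)](t,\cdot),\qquad\nu[G](t,\cdot)=\sum_{i=\pm}\mathcal N_i(t)U_i^G(t).$$
*Here $ij$ is the product of the signs. At $t=0$, the $+$ and $-$ maps agree whenever one argument has the form $\delta_0\otimes p$.*

*Proof.* For $P\in\mathcal S(\mathbb R^2\times\mathbb R^2)$, let $\bar P(\tau,\tau')$ be the mean of $P(u+u',u-u')$ over $|u|^2=\tau$, $|u'|^2=\tau'$. Whitney's theorem on even functions and Seeley's extension operator extend $\bar P$ to an element of $\mathcal S(\mathbb R^2)$, linearly and continuously in $P$. For $\pm c\ge0$,
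$$\iint\delta(c+z\cdot z')P\,dz\,dz'=\Psi_\pm(c;P),$$
where
$$\Psi_+=4\pi^2\int_0^\infty\bar P(\tau,\tau+c)\,d\tau,\qquad\Psi_-=4\pi^2\int_0^\infty\bar P(\tau-c,\tau)\,d\tau .$$
Both functions are smooth on all of $\mathbb R$, with derivatives bounded by seminorms of $P$. They agree at $c=0$.

In (3) we have $\beta=2\lambda$. Let $s,s'$ be the normal components of the arguments of $G,H$. Take $c=(s-t)(s'-t)$ and
$$P(z,z')=\chi\Big(\frac{\langle v\rangle^2}{1+s^2+s'^2+|y+z|^2+|y+z'|^2}\Big)\,p(y+z)\,q(y+z'),$$
where $\chi\in C_c^\infty$ equals $1$ on $[0,1]$. By energy conservation, the cutoff does not change (3).

Because of the cutoff, $2\lambda\Psi_\pm(c;P)$ and all its $(s,s')$-derivatives are Schwartz in $v$. Each seminorm is bounded by a polynomial in $(s,s')$ times seminorms of $p$ and $q$. Pairing these smooth kernels with distributions in $s$ and $s'$ defines $\mathcal K_\pm$. Splitting (3) according to the signs of $s-t$ and $s'-t$ gives the first formula.

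Similarly, let $\bar p_y\in\mathcal S(\mathbb R)$ extend the mean of $p(y+z)$ over $|z|^2=\tau$. With $d=s-t$,
$$\int\sqrt{d^2+|z|^2}\,p(y+z)\,dz=2\pi\int_{|d|}^\infty r^2\,\bar p_y(r^2-d^2)\,dr .$$
Replacing the lower limit by $\pm d$ gives two smooth kernels that agree at $d=0$. Derivatives in $y$ fall on $p$, so the degree of polynomial growth in $(d,y)$ depends only on the number of $d$-derivatives. These kernels, multiplied by $2\pi\lambda$, define $\mathcal N_\pm$. ∎

## 4. A calculus of two-scale expansions

The classes below are an elementary version of polyhomogeneous functions on a blown-up corner, and Lemma 7 is in the spirit of Melrose's push-forward theorem [11]. We give direct proofs because we need to count logarithms.

Put $\epsilon=|t|$ and $\rho=x/\epsilon$. Functions take values in a Fréchet space. The notation $O^*(g)$ means that each seminorm is at most $Cg$ times powers of $2+|\ln z|$, where $z$ ranges over those of $x,\epsilon,\rho$ that are involved.

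Let $\mathcal E^b$ be the class of functions on $(0,1]$ of the form
$$\sum_{0\le j\le m<b}c_{mj}\,x^m\ln^jx+O^*(x^b).$$
Let $\mathcal H^b_{n,d}$ be the class of functions $h(\rho)$ on $(0,\infty)$ that lie in $\mathcal E^b$ on $(0,1]$, have $c_{mj}=0$ for $j>d$, and are $O^*(\rho^n)$ for $\rho\ge1$.

For $a\in\{b-1,b\}$, a function $u(x,t)$ on $0<x\le1$, $t\ne0$, belongs to $\mathcal X^{a,b}$ if two conditions hold.

1. For $0<\pm t\le1$,
$$u=\sum_{0\le k\le n<a}\epsilon^n\ln^k\epsilon\;h^\pm_{nk}(\rho)+\epsilon^aR^\pm(\epsilon,\rho), \tag{9}$$
where $h_{nk}^\pm\in\mathcal H^b_{n,n-k}$, and $R^\pm(\epsilon,\cdot)\in\mathcal H^b_{a,b}$ with coefficients and constants that are $O^*(1)$ in $\epsilon$.
2. For $|t|>1$, $u(\cdot,t)\in\mathcal E^b$ uniformly in $t$.

We call $n$ the *order* of a term in (9). We call $u$ *decaying* if condition 2 holds for $\langle t\rangle^Nu$ for every $N$.

**Lemma 6.**

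*(i) $\mathcal E^b\subset\mathcal X^{b,b}$, and continuous bilinear maps preserve $\mathcal X^{a,b}$.*

*(ii) If $u\in\mathcal X^{b-1,b}$, and $w\in\mathcal X^{b,b}$ has no term of order $0$, then their product lies in $\mathcal X^{b,b}$.*

*(iii) An equicontinuous $C^b$ family of linear maps $A(t)$ preserves $\mathcal X^{a,b}$. A $C^b$ family of polynomial growth preserves the decaying elements.*

*Proof.* The inclusion follows from $x^m\ln^jx=\epsilon^m\rho^m(\ln\epsilon+\ln\rho)^j$. For products, use $\mathcal H^b_{n,d}\cdot\mathcal H^b_{n',d'}\subset\mathcal H^b_{n+n',d+d'}$. Terms of order $n\ge a$ can be absorbed in the remainder, since $(\epsilon\rho)^{n-a}\le1$. In (ii), every product involving a remainder has order at least $b$. For (iii), expand $A(t)$ at $t=0$ by Taylor's formula. ∎

**Lemma 7.** *Let $u\in\mathcal X^{b-1,b}$ be decaying. Then $\int_{\pm s>0}u(x,s)\,ds\in\mathcal E^b$. Moreover $\int_0^tu(x,s)\,ds\in\mathcal X^{b,b}$, with no term of order $0$.*

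*Proof.* By symmetry, consider $0<t\le1$, and substitute $s=\epsilon\theta$. A term of (9) with $h=h_{nk}$ gives a linear combination of
$$\epsilon^{n+1}\ln^{k-i}\epsilon\;I_ih(\rho),\qquad I_ih(\rho)=\int_0^1\theta^n\ln^i\theta\;h(\rho/\theta)\,d\theta,\qquad0\le i\le k .$$
We must show that $I_ih\in\mathcal H^b_{n+1,\,n+1-k+i}$. For $\rho\ge1$ it is $O^*(\rho^n)$. For $\rho\le1$, write $h$ as its monomials, cut off to $(0,1]$, plus a remainder $\tilde h$.

A monomial contributes a multiple of
$$\rho^m\int_\rho^1\theta^{n-m}\ln^i\theta\,\ln^j(\rho/\theta)\,d\theta .$$
If $m\ne n+1$, this is $\rho^m$ times a polynomial in $\ln\rho$ of degree at most $j$, plus $\rho^{n+1}$ times one of degree at most $i$. If $m=n+1$, it is a multiple of $\rho^{n+1}\ln^{i+j+1}\rho$, and
$$i+j+1\le n+1-k+i\le n+1 .$$

The remainder contributes
$$\rho^{n+1}\Big(\int_0^\infty-\int_0^\rho\Big)r^{-n-2}\ln^i(\rho/r)\,\tilde h(r)\,dr .$$
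The integrals converge, because $n\le b-2$ and $\tilde h=O^*(\min(r^b,r^n))$. The first gives $\rho^{n+1}$ times a polynomial in $\ln\rho$ of degree at most $i$. The second gives $O^*(\rho^b)$. This proves the claim about $I_ih$.

The last term of (9) gives $\epsilon^b\int_0^1\theta^{b-1}R(\epsilon\theta,\rho/\theta)\,d\theta$. For $\rho\ge1$ the integral is $O^*(\rho^{b-1})$. For $\rho\le1$, use the decomposition, valid for all $r>0$,
$$R(s,r)=\sum_{j\le m<b}c_{mj}(s)\,r^m\ln^jr+O^*(\min(r^b,r^{b-1})).$$
Since $m\le b-1$, each monomial gives $\rho^m$ times a polynomial in $\ln\rho$ of degree at most $j$, with $O^*(1)$ coefficients. The error gives $O^*(\rho^b)$, on splitting at $\theta=\rho$.

This proves condition 1. Taking $\epsilon=1$ gives $\int_0^1u\,ds\in\mathcal E^b$. On $|s|>1$, integrate the expansion in condition 2. ∎

Define the transport operators
$$T_+h(\rho)=\int_0^\rho e^{-\nu^0(\rho-r)}h(r)\,dr,\qquad T_-h(\rho)=\int_\rho^\infty e^{-\nu^0(r-\rho)}h(r)\,dr .$$

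**Lemma 8.** *On $\mathcal S$-valued functions, $T_\pm$ maps $\mathcal H^b_{n,d}$ boundedly into $\mathcal H^{b+1}_{n,d}$. The image contains no term $\rho^m\ln^m\rho$ with $m\ge1$.*

*Proof.* Multiplication by $e^{-\nu^0r}$ is $O(e^{-cr})$ on $\mathcal S$. So $g=T_\pm h$ is bounded on $(0,1]$ and is $O^*(\rho^n)$ at infinity. Now iterate the identity
$$g(\rho)=g(0)\pm\int_0^\rho(h-\nu^0g)\,dr .$$
Each integration raises the power of $\rho$ by one and does not raise the power of the logarithm. ∎

## 5. Existence of the expansion

**Claim.** *For every $b\ge1$, $F$ is a decaying element of $\mathcal X^{b-1,b}$ with values in $\mathcal S$.*

For $b=1$ this follows from Lemma 3, which gives $F(x,t)=F(0,t)+O(\rho)$ in $\mathcal S$, with rapid decay in $t$.

Assume the claim for $b$. By Lemmas 6(iii) and 7,
$$U^F_\pm(x,t)=U_\pm^F(x,0)\mp\int_0^t\delta_s\otimes F(x,s)\,ds \tag{10}$$
lies in $\mathcal X^{b,b}$, and its term of order $0$ is the constant $U_\pm^F(0,0)$. The same holds for $U^M_\pm$.

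By Lemmas 5 and 6, $S$ is a decaying element of $\mathcal X^{b,b}$. Likewise $\langle t\rangle^{-N_0}(\nu-\nu^0)$ is an $\mathcal O$-valued element of $\mathcal X^{b,b}$ with no term of order $0$. Lemma 6(ii) then shows that
$$t\,\partial_xF+\nu^0F=\tilde S:=S-(\nu-\nu^0)F \tag{11}$$
has a decaying right side in $\mathcal X^{b,b}$. We solve (11) in three regions.

* For $0<t\le1$, we have $F=e^{-\nu^0\rho}F(0,t)+T_+\tilde S$, where $T_+$ acts in $\rho$ at fixed $\epsilon$. Apply Taylor's formula to $F(0,t)$ and Lemma 8 to each term of $\tilde S$.
* For $-1\le t<0$, extend $\tilde S$ to $x>1$ by $\nu^0F(1,v)$. Then $F=T_-\tilde S$ for $x\le1$. Representation (9) of $\tilde S$ remains valid for all $\rho$ after redefining $R^-$ on $x>1$, since all terms are $O^*(x^b)$ there. Apply Lemma 8.
* For $|t|>1$, use $F(x)=F(0)+t^{-1}\int_0^x(\tilde S-\nu^0F)$. The integrand lies in $\mathcal E^b$, so $F\in\mathcal E^{b+1}$, with rapid decay in $t$.

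Thus $F\in\mathcal X^{b,b+1}$ is decaying, and the claim follows. The construction also gives the following property of the representation of $F$:

$(*)$ No term $\rho^m\ln^m\rho$ with $m\ge1$ occurs in $h^\pm_{nk}$ or $R^\pm$, and no term $x^m\ln^mx$ with $m\ge1$ occurs for $|t|>1$.

Apply Lemma 6(iii) with $A(t)p=\int\phi(t,y)p(y)\,dy$, and then Lemma 7. This gives $\sigma\in\mathcal E^b$ for every $b$, which is the asserted asymptotic series.

Put $\xi=x\ln(1/x)$. By Borel's lemma there is $\Phi_1\in C^\infty(\mathbb R^2)$ with Taylor series $\sum c_{nk}x^{n-k}\xi^k$. The function $r(x)=\sigma(x)-\Phi_1(x,\xi)$ is $O(x^N)$ for every $N$. By Lemma 4, $r^{(j)}=O(x^{-j})$ for every $j$. Interpolation on $[x/2,x]$ shows that every derivative of $r$ is $O(x^N)$ for every $N$. So $r$ extends smoothly across $0$, and we take $\Phi=\Phi_1+r$.

## 6. The highest logarithms

Fix $b$ large. Call a representation (9) *minor* if it has one logarithm fewer than allowed, that is,
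$$h^\pm_{nn}=0,\qquad h^\pm_{nk}\in\mathcal H^b_{n,n-k-1}\quad(k<n).$$
Write $\equiv$ for equality modulo minor terms. The counts in Lemmas 6–8 show that products, the multipliers $A(t)$, the integral $\int_0^t$ and the operators $T_\pm$ all send minor terms to minor terms. Also, $(A(t)-A(0))u$ is always minor.

Call the monomials $\epsilon^n\rho^{n+1}\ln^k\epsilon\,\ln^j\rho$ with $j+k=n$ *resonant*. Suppose $u$ satisfies $(*)$. The proof of Lemma 7 shows that the term $x^{n+1}\ln^{n+1}x$ of $\int_{\pm t>0}u\,dt$ comes only from integrating the resonant monomials over $x<\epsilon<1$. Minor terms contain no such monomials.

Let $J_n^\pm$ be the coefficient of $\xi^n$ in $\int_{\pm t>0}F\,dt$, and define $J_n=J_n^++J_n^-$. It follows that the coefficient of $\xi^n$ in $\int_{\pm t>0}A(t)F\,dt$ is $A(0)J_n^\pm$ for $n\ge1$. In particular $c_{nn}=\langle\phi,J_n\rangle$, and (10) gives
$$U^F_\pm\equiv U^F_\pm(0,0)+\delta_0\otimes\Big(\sum_{1\le n<b}J_n^\pm\xi^n\mp\int_0^tF\,ds\Big).$$

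Insert this in Lemma 5. Modulo minor terms, the maps there may be evaluated at $t=0$. By the last assertion of that lemma, the terms $\mp\int_0^tF$ cancel, as do the corresponding terms for $M$. We obtain
$$\text{(L):}\qquad\tilde S\equiv S^0+\sum_{1\le n<b}(K_0J_n)\,\xi^n, \tag{12}$$
$$\text{(N):}\qquad\tilde S\equiv S^0+\big(\Gamma[J_1,F(0,\cdot)]-h_{00}^\pm(\rho)\,\Lambda J_1\big)\xi+(\text{order}\ge2). \tag{13}$$
Here $h_{00}^\pm$ are the terms of order $0$ of $F$, namely $h_{00}^+=e^{-\nu^0\rho}F^++T_+S^0$ and $h_{00}^-=S^0/\nu^0$.

Put $X=\ln(1/x)$ and $\Theta=\ln(1/\epsilon)$. For $q\in\mathcal S$, we have $q\xi^n=q\,\epsilon^n\rho^n(\Theta-\ln\rho)^n$. The resonant parts of $T_+(q\xi^n)$ and $T_-(q\xi^n)$ are, respectively,
$$\frac{q}{n+1}\,\frac{x^{n+1}}{\epsilon}\,X^n\qquad\text{and}\qquad\frac q{n+1}\,\frac{x^{n+1}}\epsilon\,(\Theta^n-X^n). \tag{14}$$
The first follows by direct integration. For the second, write, at each $y$,
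$$T_-h=e^{\nu^0\rho}\int_0^\infty e^{-\nu^0r}h\,dr-\int_0^\rho e^{\nu^0(\rho-r)}h\,dr .$$
The part of the first integral with $n$ logarithms is $q\,\epsilon^n\,n!\,(\nu^0)^{-n-1}\Theta^n$. Multiplying by the Taylor term $(\nu^0\rho)^{n+1}/(n+1)!$ gives the $\Theta^n$ term in (14). The second integral gives the $X^n$ term.

Add the two expressions in (14) and integrate over $x<\epsilon<1$. The result is $q\,\xi^{n+1}/(n+1)^2$. In addition, the incoming term $e^{-\nu^0\rho}F(0,t)\equiv e^{-\nu^0\rho}F^+$ contributes $-\nu^0F^+\xi$. Hence $J_1=S^0-\nu^0F^+$ in both cases. In case (L), (12) gives
$$J_{n+1}=\frac{K_0J_n}{(n+1)^2}.$$

In case (N), let $q_\pm$ be the coefficient of $\xi$ in (13), evaluated at $\rho=0$. For $t<0$ this coefficient is constant in $\rho$. For $t>0$, only its value at $\rho=0$ affects the resonant part. Integrating (14) with $n=1$ gives $J_2=\frac12q_+-\frac14q_-$, which is the stated formula. This completes the proof of Theorem 2. ∎

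## 7. Proof of Theorem 3

By (3), the operator $\tilde K=M^{-1/2}KM^{1/2}$ has the symmetric kernel
$$\tilde k(v,u)=\frac{2\lambda}{\sqrt\pi}\Big(\frac2{|u-v|}e^{-((v\cdot \omega)^2+(u\cdot \omega)^2)/2}-|u-v|\,e^{-(|v|^2+|u|^2)/2}\Big),\qquad \omega=\frac{u-v}{|u-v|}.$$
Thus $|\tilde k|\le C|u-v|^{-1}e^{-c|u-v|^2-c(v\cdot \omega)^2}$. It follows that $\int|\tilde k|\langle u\rangle^{-2}du\le C\langle v\rangle^{-3}$. It also follows that $\tilde K_0=M^{-1/2}K_0M^{1/2}$ is bounded and self-adjoint on $L^2(\mathbb R^2)$.

**Dependence on $l$.** Rescale the slab to $[0,1]$. Let $\mathcal B$ be the Banach space of continuous functions $g(x,v)$ with $\sup\langle v\rangle^2|g|<\infty$. For $\operatorname{Re}l>0$, let $\mathcal T_lg$ solve $t\partial_xf+l\nu f=lg$ with zero incoming data. Put
$$f_l=1_{t<0}\,e^{-l\nu(1-x)/|t|}\,y_1M^{1/2}.$$
Then $F=M^{1/2}(f_l+\mathcal T_lg)$ solves the Couette problem provided that
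$$(I-\tilde K\mathcal T_l)\,g=\tilde Kf_l .$$

Both $\tilde K\mathcal T_l$ and $\tilde Kf_l$ are holomorphic in $l$. Locally uniformly in $l$,
$$|\mathcal T_lg|+|t\partial_x\mathcal T_lg|\le C\langle v\rangle^{-2}\|g\|.$$
So $\tilde K\mathcal T_l$ maps the unit ball of $\mathcal B$ to an equicontinuous family that is $O(\langle v\rangle^{-3})$. Hence it is compact.

For real $l$ we have $|\mathcal T_lg|\le C\min(1,l/|t|)\langle v\rangle^{-2}\|g\|$, so $\|\tilde K\mathcal T_l\|\to0$ as $l\downarrow0$. By the analytic Fredholm theorem, $I-\tilde K\mathcal T_l$ is invertible outside a discrete subset of the half-plane, and the solution $g_l$ is meromorphic. By uniqueness it is odd in $y_1$.

**The limit $l\downarrow0$.** Since $F^+=0$, the function $j(l):=M^{-1/2}J_1$, with $J_1$ taken in the original variable $x$, equals $g_l|_{x=0,\,t=0}$. It is meromorphic with values in $L^2(\mathbb R^2)$. Reflection symmetry in $t$ and the identity $K(y_1M)=\nu y_1M$ give
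$$j(l)\to j_*:=\tilde K\big(1_{t<0}\,y_1M^{1/2}\big)\big|_{t=0}=\tfrac12\nu^0y_1M^{1/2}\qquad(l\downarrow0).$$
In particular, $\langle y_1,J_1\rangle$ has a positive limit.

We claim that $\tilde K_0j_*\ne0$. Put $\psi=\frac12\nu^0y_1$ and $\omega=(\cos\theta,\sin\theta)$, and evaluate $M^{-1/2}\tilde K_0j_*$ at $y=(R,0)$. In polar coordinates about $y$, its gain part is
$$\frac{4\lambda}{\sqrt\pi}\int_0^\pi\!\!\int_{\mathbb R}e^{-s^2}\,\psi\big(y-(y\cdot \omega)\omega+s\omega\big)\,ds\,d\theta .$$
Since $\nu^0(y)\sim2\pi\lambda|y|$, this is asymptotic to $cR^2\int_0^\pi\sin^3\theta\,d\theta$ as $R\to\infty$, with $c>0$. The loss part is $O(R)$. This proves the claim.

**Conclusion.** The meromorphic functions $\langle y_1,J_1\rangle$ and $\tilde K_0j(l)$ are nonzero for all small real $l$. Their positive zeros, together with the positive values of $l$ at which $I-\tilde K\mathcal T_l$ is not invertible, therefore have no accumulation point in $[0,\infty)$.

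Take $l$ outside this set. Self-adjointness gives $\ker\tilde K_0^n=\ker\tilde K_0$ for $n\ge1$, so Theorem 2 gives $J_n\ne0$ for every $n$. Polynomials times $M^{1/2}$ are dense in $L^2(\mathbb R^2)$. Hence, for each $n$, some polynomial $\phi$ has $c_{nn}=\langle\phi,J_n\rangle\neq0$. ∎
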